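\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\fin}{\mathsf{FIN}}
\newcommand{\homh}{\mathfrak{hom}_H}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\fu}{FU}

\begin{document}

\baselineskip=17pt

\title[Union ultrafilters in the Sacks model]{Idempotents, fusion and union ultrafilters in the Sacks model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fern\'andez-Bret\'on and Hru\v{s}\'ak that the iterated Sacks model contains a stable ordered-union ultrafilter of character $\omega_1$. We run the Galvin--Glazer argument along a fusion sequence, using an idempotent ultrafilter of the generic extension. The only results needed are the Ellis--Numakura lemma and the basic facts about iterated Sacks forcing.
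\end{abstract}

\maketitle

\section{Introduction}

Hindman's theorem~\cite{hindmanthm} is a pigeonhole principle for the set $\fin$ of nonempty finite subsets of $\omega$. It says that, however $\fin$ is coloured with finitely many colours, some infinite pairwise disjoint $X\subseteq\fin$ has a monochromatic set of finite unions
\begin{equation*}
\fu(X)=\{x_0\cup\cdots\cup x_k\mid k<\omega\text{ and }x_0,\ldots,x_k\in X\}.
\end{equation*}
Blass~\cite{blass-union} singled out the ultrafilters that contain a witness to every instance of this principle.

\begin{defin}
A \textbf{union ultrafilter} is an ultrafilter on $\fin$ with a base of sets of the form $\fu(X)$, where $X$ is infinite and pairwise disjoint.
\end{defin}

Such ultrafilters exist under $\ch$~\cite{hindman-existence}, and more generally when $\mathrm{cov}(\mathcal M)=\mathfrak c$~\cite{eisworth}. They cannot be constructed in $\zfc$, because they yield P-points~\cite{blasshindman}, and Shelah showed that P-points need not exist~\cite{wimmers}. Their existence therefore has to be examined model by model.

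For the iterated Sacks model,\footnote{As usual, this is the extension of a model of $\ch$ by the countable support iteration of Sacks forcing of length $\omega_2$. Assuming $\ch$ loses nothing. Over any ground model, $\ch$ holds after $\omega_1$ steps and what remains is again a Sacks iteration, and our argument applies to iterations of every length.} the question was raised in~\cite[Question 4.11]{tesis}. Fern\'andez-Bret\'on and Hru\v{s}\'ak~\cite{fh} answered it by showing that this model has a union ultrafilter which is moreover stable, ordered and of character $\omega_1$. Their proof starts from an auxiliary c.c.c.\ extension in which a cardinal invariant $\homh$ is below $\mathfrak c$. Zapletal's theorem on very tame invariants~\cite{forcingidealized} transfers this inequality to the Sacks model. A theorem of Moore, Hru\v{s}\'ak and D\v{z}amonja~\cite{weakdiamond} then gives a parametrized diamond principle, which guides the construction of the ultrafilter.

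Another route is to preserve an ultrafilter of the ground model. Working with a parametrized form of Milliken's theorem, Zheng~\cite{zheng} proved that stable ordered-union ultrafilters are preserved by side-by-side Sacks forcing. Her thesis~\cite[Theorem 5.42]{zhengthesis} proves the same for iterated Sacks forcing.\footnote{We know this result only through the report of it by Smythe~\cite{smythe}, who proves a one-step preservation theorem for filters of block sequences in vector spaces.} One can also pass from products to iterations by a general theorem of Fischer and Schembecker~\cite{fs}.

Our purpose is to prove the theorem of~\cite{fh} by a direct argument, which also goes through preservation. We build a filter $u$ in the ground model, and extend it to an idempotent ultrafilter \emph{in the generic extension}. Given a member $A$ of this idempotent, the Galvin--Glazer argument chooses, one element at a time, a set $X$ with $\fu(X)\subseteq A$. We show that each choice can be made in the ground model, at the cost of one step in a fusion, and that the available choices meet every member of $u$. The filter is built so that some sequence of choices then satisfies $\fu(X)\in u$. No diamond principle, auxiliary model, descriptive set theory or general preservation theorem is involved. Nor is any partition theorem assumed, not even Hindman's, and a single lemma handles both the successor and the limit stages.

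Several of the ingredients are familiar. The induction on the length of the iteration follows the pattern of the preservation proofs for selective ultrafilters by Baumgartner and Laver~\cite{bl} and for P-points by Blass and Shelah~\cite{blassshelah}. The property of trees that we impose on $u$ is a version for filters of a known property of stable ordered-union ultrafilters; see~\cite[Section 2]{rs} and, in terms of games, \cite[Theorem 4.17]{tesis}. Lemma~\ref{idempotent} is standard. Both it and a Galvin--Glazer construction along a tree are used for other forcing notions in~\cite{covm}.

Section 2 constructs the filter and recalls what we need about idempotents. Section 3 shows that the filter generates an ultrafilter after any Sacks iteration, and deduces the main result, Corollary~\ref{main}.

\section{A filter, its positive trees, and idempotent ultrafilters}

All filters are proper filters on $\fin$. A \textbf{block sequence} is a sequence $X=\langle x_n\mid n<\omega\rangle$ in $\fin$ with $\max(x_n)<\min(x_{n+1})$ for all $n$. We identify it with its range, and write $\mathcal F_X$ for the filter generated by the sets $\fu(\{x_k\mid k\geq n\})$, for $n<\omega$. Note that these sets are closed under unions. A \textbf{tree on $\fin$} is a nonempty subset of $\fin^{<\omega}$ closed under initial segments.

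\begin{defin}
Let $u$ be a filter.
\begin{itemize}
\item A subset of $\fin$ is \textbf{$u$-positive} if it meets every member of $u$.
\item A tree $T$ on $\fin$ is \textbf{$u$-positive} if $\{x\mid\tau^\frown x\in T\}$ is $u$-positive for every $\tau\in T$.
\item $u$ is \textbf{suitable} if it has a base of sets closed under unions, and every $u$-positive tree has a branch $\langle x_n\mid n<\omega\rangle$ with $\fu(\{x_n\mid n<\omega\})\in u$.
\end{itemize}
\end{defin}

\begin{lem}\label{construction}
Assume $\ch$. There are block sequences $X_\xi$, for $\xi<\omega_1$, such that the filters $\mathcal F_{X_\xi}$ increase with $\xi$ and their union $u$ is suitable.
\end{lem}

\begin{proof}
List the trees on $\fin$ as $\langle T_\xi\mid 0<\xi<\omega_1\rangle$, and let $X_0=\langle\{n\}\mid n<\omega\rangle$. At stage $\xi>0$, let $u_\xi=\bigcup_{\eta<\xi}\mathcal F_{X_\eta}$. This filter contains every set $\{x\mid\min(x)>m\}$, and it has a countable base $Z_0\supseteq Z_1\supseteq\cdots$ of sets closed under unions. Put $T=T_\xi$ if $T_\xi$ is $u_\xi$-positive, and $T=\fin^{<\omega}$ otherwise. Since $T$ is $u_\xi$-positive, we can recursively choose $x_n\in Z_n$ so that $X_\xi=\langle x_n\mid n<\omega\rangle$ is both a block sequence and a branch of $T$. Then $\fu(\{x_k\mid k\geq n\})\subseteq Z_n$ for all $n$, so $u_\xi\subseteq\mathcal F_{X_\xi}$.

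If $T_\xi$ is $u$-positive, then it is $u_\xi$-positive. In that case $X_\xi$ is a branch of $T_\xi$, and $\fu(X_\xi)\in u$.
\end{proof}

For $A\subseteq\fin$ and $x\in\fin$, we write
\begin{equation*}
A/x=\{y\in A\mid x\cup y\in A\}.
\end{equation*}

\begin{lem}\label{idempotent}
Every filter with a base of sets closed under unions extends to an ultrafilter $w$ such that, for every $A\in w$,
\begin{equation*}
A^\star=\{x\in A\mid A/x\in w\}\in w.
\end{equation*}
\end{lem}

\begin{proof}
The ultrafilters on $\fin$ form a compact Hausdorff right topological semigroup~\cite[Section 4.1]{hs} under the operation
\begin{equation*}
v\cdot w=\big\{A\ \big|\ \{x\mid\{y\mid x\cup y\in A\}\in w\}\in v\big\}.
\end{equation*}
A set that is closed under unions and belongs to both $v$ and $w$ also belongs to $v\cdot w$. Hence the ultrafilters extending the given filter form a nonempty closed subsemigroup. By the Ellis--Numakura lemma~\cite[Theorem 2.5]{hs}, every nonempty compact Hausdorff right topological semigroup has an idempotent, so one of these ultrafilters satisfies $w\cdot w=w$. If $A\in w$, then $\{x\mid\{y\mid x\cup y\in A\}\in w\}\in w$, and the intersection of this set with $A$ is $A^\star$.
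\end{proof}

\section{Union ultrafilters from fusion}

We first fix the usual notation for Sacks forcing. For a perfect tree $S\subseteq2^{<\omega}$ and $\sigma\in2^n$, let $S_\sigma$ be the subtree obtained by turning in the directions $\sigma(0),\ldots,\sigma(n-1)$ at the first $n$ splitting nodes encountered. Write $R\leq_nS$ if $R_\sigma\subseteq S_\sigma$ for all $\sigma\in2^n$. Choosing a perfect subtree of each $S_\sigma$ and taking the union produces a tree $R\leq_nS$.

Let $\mathbb P_\alpha$ be the countable support iteration of Sacks forcing of length $\alpha$, and let $g_\gamma$ be the $\gamma$th Sacks real. A condition $p$ belongs to the generic filter exactly when each $g_\gamma$ is a branch of $p(\gamma)$, and $q\leq p$ exactly when $q$ forces this. For finite $F\subseteq\alpha$, the transitive relation $q\leq_{F,n}p$ means that $q\leq p$ and that $q\res\gamma\Vdash q(\gamma)\leq_np(\gamma)$ for all $\gamma\in F$. We use the following basic properties of the iteration.

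\begin{fact}[\cite{bl}, Sections 1--2; see also \cite{miller}]\label{sacks}
Let $\alpha$ be an ordinal.
\begin{enumerate}[\rm(a)]
\item Suppose that $p_{n+1}\leq_{F_n,n}p_n$ in $\mathbb P_\alpha$ for all $n$, where the finite sets $F_n$ increase and their union includes the support of every $p_n$. Then the $p_n$ have a common extension.
\item Suppose that $p\in\mathbb P_\alpha$ forces $\mathring a\in V$. For every finite $F\subseteq\alpha$ and $n<\omega$, there are $q\leq_{F,n}p$ and a finite set $E\in V$ such that $q\Vdash\mathring a\in E$.
\item $\mathbb P_\alpha$ preserves $\omega_1$.
\end{enumerate}
\end{fact}

If $u$ is a filter in $V$, a set in a generic extension is still called $u$-positive when it meets every member of $u$. If $u$ generates an ultrafilter in that extension, then each such set includes a member of $u$. The next lemma supplies one step of our fusion.

\begin{lem}\label{step}
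Let $u$ be a filter such that, for every $\beta<\alpha$, $\mathbb P_\beta$ forces that $u$ generates an ultrafilter. Suppose that $p\in\mathbb P_\alpha$ forces $\mathring A$ to be $u$-positive. Then, for every finite $F\subseteq\alpha$ and $n<\omega$, the set
\begin{equation*}
\{x\in\fin\mid(\exists q\leq_{F,n}p)(q\Vdash x\in\mathring A)\}
\end{equation*}
is $u$-positive.
\end{lem}

\begin{proof}
Given $Z\in u$, we look for $x\in Z$ and $q\leq_{F,n}p$ forcing $x\in\mathring A$. If $F=\varnothing$, they exist because $p\Vdash\mathring A\cap Z\neq\varnothing$. Otherwise let $\beta=\max(F)$. For $\sigma\in2^n$, let $p^\sigma$ be the result of replacing $p(\beta)$ by $p(\beta)_\sigma$ in $p$, and consider the $\mathbb P_\beta$-name
\begin{equation*}
\mathring B_\sigma=\{\langle\check x,r\res\beta\rangle\mid r\leq p^\sigma\text{ and }r\Vdash x\in\mathring A\}.
\end{equation*}
Then $p\res\beta$ forces $\mathring B_\sigma$ to be $u$-positive. Indeed, let $Y\in u$ and $s\leq p\res\beta$. The condition $s\cup p^\sigma\res[\beta,\alpha)$ has an extension $r$ that forces some particular $x\in Y$ into $\mathring A$, and $r\res\beta\leq s$ forces $x\in\mathring B_\sigma$.

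By the hypothesis on $u$, the condition $p\res\beta$ forces that $\bigcap_{\sigma\in2^n}\mathring B_\sigma$ includes some $\mathring Y\in u$. By Fact~\ref{sacks}(b), some $s\leq_{F\cap\beta,n}p\res\beta$ leaves only finitely many members of $u$ as possible values of $\mathring Y$. Choose $x\in Z$ belonging to all of them. Then $s$ forces $x$ into every $\mathring B_\sigma$. So there are $\mathbb P_\beta$-names $\mathring r_\sigma$ for conditions of $\mathbb P_\alpha$ such that $s$ forces the following: $\mathring r_\sigma$ extends $p^\sigma$, it forces $x\in\mathring A$, and its restriction to $\beta$ is in the generic filter. By Fact~\ref{sacks}(b) again, we may assume that $s$ leaves only finitely many possible values for the tuple $\langle\mathring r_\sigma\mid\sigma\in2^n\rangle$.

We now glue these conditions together. Let $q\res\beta=s$, and let $q(\beta)$ name $\bigcup_{\sigma\in2^n}\mathring r_\sigma(\beta)$, so that $s\Vdash q(\beta)\leq_np(\beta)$. For $\gamma>\beta$, let $q(\gamma)$ name $\mathring r_\sigma(\gamma)$, for the unique $\sigma$ such that $g_\beta$ is a branch of $\mathring r_\sigma(\beta)$. (Where these descriptions do not apply, use the full tree.) Only finitely many conditions are being glued, so $q$ has countable support. By construction, $q$ forces that one of the $\mathring r_\sigma$ is in the generic filter. Hence $q\leq p$ and $q\Vdash x\in\mathring A$. Finally $q\leq_{F,n}p$, by the choice of $s$ and $q(\beta)$.
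\end{proof}

\begin{thm}\label{preservation}
If $u$ is a suitable filter, then every $\mathbb P_\alpha$ forces that $u$ generates an ultrafilter.
\end{thm}

\begin{proof}
We argue by induction on $\alpha\geq0$, so the hypothesis of Lemma~\ref{step} on $u$ is available. Apply Lemma~\ref{idempotent} in the extension by $\mathbb P_\alpha$ to obtain a name $\mathring w$ for an ultrafilter including $u$. The operation $\star$ below refers to $\mathring w$. We show that $u$ generates $\mathring w$. Given $p\Vdash\mathring A\in\mathring w$, it suffices to find an extension of $p$ forcing that $\mathring A$ includes a member of $u$.

Working in $V$, fix an enumeration in type at most $\omega$ of the support of each condition. We recursively define a tree $T$ on $\fin$ and, for each $\tau\in T$, a condition $p_\tau$ and a name $\mathring A_\tau$ with $p_\tau\Vdash\mathring A_\tau\in\mathring w$. Start with $p_\varnothing=p$ and $\mathring A_\varnothing=\mathring A$. Given $\tau\in T$ of length $n$, let $F_\tau$ collect the first $n$ elements of the support of each $p_{\tau\res i}$, for $i\leq n$. Declare that
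\begin{equation*}
\tau^\frown x\in T\quad\Longleftrightarrow\quad(\exists q\leq_{F_\tau,n}p_\tau)(q\Vdash x\in\mathring A_\tau^\star).
\end{equation*}
When this holds, let $p_{\tau^\frown x}$ be such a $q$, and let $\mathring A_{\tau^\frown x}$ name $\mathring A_\tau/x$. Then $p_{\tau^\frown x}\Vdash\mathring A_{\tau^\frown x}\in\mathring w$, by the definition of $\star$.

Each $p_\tau$ forces $\mathring A_\tau^\star$ to belong to $\mathring w$, and hence to be $u$-positive. By Lemma~\ref{step}, the tree $T$ is $u$-positive. Since $u$ is suitable, $T$ has a branch $X=\langle x_n\mid n<\omega\rangle$ with $\fu(X)\in u$. By Fact~\ref{sacks}(a), the conditions $p_{X\res n}$ have a common extension $q$.

In a generic extension by a filter containing $q$, let $A_n$ be the value of $\mathring A_{X\res n}$. Then $x_n\in A_n$ and $A_{n+1}=A_n/x_n\subseteq A_n$ for all $n$. It follows by induction on $k$ that
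\begin{equation*}
x_{n_0}\cup\cdots\cup x_{n_k}\in A_{n_0}\quad\text{whenever }n_0<\cdots<n_k,
\end{equation*}
because for $k>0$ we have $x_{n_1}\cup\cdots\cup x_{n_k}\in A_{n_1}\subseteq A_{n_0}/x_{n_0}$. Thus $q\Vdash\fu(X)\subseteq\mathring A$.
\end{proof}

It remains to read off the additional properties of the ultrafilter, which we now recall.

\begin{defin}
A union ultrafilter $v$ is
\begin{itemize}
\item an \textbf{ordered-union} ultrafilter if it has a base of sets $\fu(X)$ with $X$ a block sequence;
\item \textbf{stable} if, for any $A_0,A_1,\ldots\in v$, there is an infinite pairwise disjoint $X$ such that $\fu(X)\in v$ and $X\subseteq^*A_n$ for all $n$.
\end{itemize}
\end{defin}

\begin{cor}[Fern\'andez-Bret\'on and Hru\v{s}\'ak~\cite{fh}]\label{main}
The iterated Sacks model contains a stable ordered-union ultrafilter of character $\omega_1$.
\end{cor}

\begin{proof}
In the ground model, take $u$ and $\langle X_\xi\mid\xi<\omega_1\rangle$ from Lemma~\ref{construction}. By Theorem~\ref{preservation}, $u$ generates an ultrafilter $v$ in the extension by $\mathbb P_{\omega_2}$. The sets $\fu(Y)$, where $Y$ is a tail of some $X_\xi$, form a base for $v$. So $v$ is an ordered-union ultrafilter of character at most $\omega_1$. It is nonprincipal, so its character is exactly $\omega_1$. Finally, let $A_0,A_1,\ldots\in v$. The filters $\mathcal F_{X_\xi}$ increase and $\omega_1$ is preserved, so there is a single $\xi$ such that every $A_n$ includes a member of $\mathcal F_{X_\xi}$. Then $\fu(X_\xi)\in v$ and $X_\xi\subseteq^*A_n$ for all $n$.
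\end{proof}

The argument has two further consequences. First, $\homh$ is the least size of a family of block sequences such that every finite colouring of $\fin$ is constant on $\fu(X)$ for some $X$ in the family. The tails of the $X_\xi$ form such a family, while no countable family does, since countably many infinite sets can be split simultaneously. So we recover the equality $\homh=\omega_1$ in the iterated Sacks model, which is the intermediate step of~\cite{fh}. (The implication from $\diamondsuit(\homh)$ to the existence of union ultrafilters, also proved there, is neither used nor reproved here.)

Second, every stable ordered-union ultrafilter is suitable, by~\cite[Section 2]{rs}. Theorem~\ref{preservation}, which does not assume $\ch$, therefore also yields Zheng's result that each of them generates an ultrafilter after iterated Sacks forcing.

\end{document}
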